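# A short proof of homogenization at a polynomial scale in high contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong, Kuusi and Loher proved that a coarse-elliptic random field with finite range of dependence reaches small contrast at a length polynomial in its ellipticity ratio. We give a short, self-contained proof under the same hypotheses. We maintain one deterministic matrix $F$ that bounds the coarse-grained matrices from above, and repeatedly move it halfway toward an annealed coarse-grained matrix. Each step multiplies the length scale by a constant and contracts $\det F-1$ by a constant factor, whatever the contrast. The same induction also gives the algebraic rate of convergence.

## 1. Introduction

### 1.1. Setting

The setting is that of [AKL]. Let $d\ge2$. Coefficient fields $\mathbf a:\mathbb R^d\to\mathbb R^{d\times d}$ have symmetric part $\mathbf s>0$ and skew part $\mathbf k$, with $\mathbf s,\ \mathbf s^{-1},\ \mathbf k^t\mathbf s^{-1}\mathbf k\in L^\infty_{\rm loc}$. We write $\square_m=(-\frac12 3^m,\frac12 3^m)^d$, $\langle v\rangle_V$ for the average of $v$ over $V$, $|M|$ for the operator norm, and $|v|_M^2=v\cdot Mv$.

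Every symmetric positive definite $2d\times2d$ matrix can be written uniquely as
$$
F=\begin{pmatrix}S+T^tS_*^{-1}T&-T^tS_*^{-1}\\-S_*^{-1}T&S_*^{-1}\end{pmatrix},\qquad S,S_*>0 .
$$
We call $(S,S_*,T)$ the *parameters* of $F$, and write $F_{22}=S_*^{-1}$. The *contrast* of $F$ is
$$
\Theta(F)=\min_{h^t=-h}\big|S_*^{-1/2}\big(S+(T-h)^tS_*^{-1}(T-h)\big)S_*^{-1/2}\big| .
$$

Let $\mathbf A(x)$ be the matrix with parameters $(\mathbf s(x),\mathbf s(x),\mathbf k(x))$. For a bounded Lipschitz domain $V$, put
$$
\mathcal L(V)=\nabla H^1(V)\times(\nabla H^1_0(V))^\perp,\qquad
\mathcal L_0(V)=\nabla H^1_0(V)\times(\nabla H^1(V))^\perp,
$$
with orthogonal complements taken in $L^2(V;\mathbb R^d)$. Thus an element of $\mathcal L(V)$ is a pair consisting of a gradient and a divergence-free field. The *coarse-grained matrix* $\mathbf A(V)$ is the symmetric matrix defined by
$$
P\cdot\mathbf A(V)P=\min_{X\in P+\mathcal L_0(V)}\langle X\cdot\mathbf AX\rangle_V,\qquad P\in\mathbb R^{2d}. \tag{1}
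$$
This is the matrix of [AK25, AKL]. The appendix checks that (1) agrees with the other standard definition, through $\mathbf a$-harmonic functions. The matrix $\mathbf A(V)$ is a measurable function of $\mathbf a|_V$. Set
$$
\overline{\mathbf A}(V)=\mathbb E[\mathbf A(V)],\qquad \Theta_m=\Theta(\overline{\mathbf A}(\square_m)).
$$

The assumptions on the law of $\mathbf a$ are as follows.

**(P1)** It is invariant under $\mathbb Z^d$-translations.

**(P2)** The restrictions of $\mathbf a$ to two sets at distance at least $1$ are independent.

**(P3)** There are a symmetric positive definite matrix $\mathbf E_0$, constants $\gamma\in[0,1)$ and $K>1$, an increasing function $\Psi:\mathbb R_+\to[1,\infty)$ and a random variable $\mathcal S\ge0$ such that
$$
\mathbb P[\mathcal S>t]\le\Psi(t)^{-1}\quad(t>0),\qquad t\Psi(t)\le\Psi(Kt)\quad(t\ge1).
$$
Almost surely, for all integers $k\le m$ with $3^m\ge\mathcal S$,
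$$
\mathbf A(y+\square_k)\le3^{\gamma(m-k)}\mathbf E_0\qquad(y\in3^k\mathbb Z^d\cap\square_m).
$$

If $\mathbf E_0$ has parameters $(\mathbf s_0,\mathbf s_{*,0},\mathbf k_0)$, the reference ellipticity ratio is
$$
\Pi=|\mathbf s_{*,0}^{-1}|\min_{h^t=-h}\big|\mathbf s_0+(\mathbf k_0-h)^t\mathbf s_{*,0}^{-1}(\mathbf k_0-h)\big| .
$$

### 1.2. The result and its history

**Theorem 1.** *Assume (P1)–(P3). There are $C<\infty$ and $\alpha>0$, depending only on $d$ and $\gamma$, such that for every integer $m\ge0$,*
$$
\Theta_m\le\big(\det\overline{\mathbf A}(\square_m)\big)^2\le1+(2+\Pi K)^C\,3^{-\alpha m}. \tag{2}
$$
*In particular, for every $\sigma\in(0,1]$ there is $C(\sigma,d,\gamma)<\infty$ such that*
$$
\Theta_m\le1+\sigma\quad\text{for all }m\ge C(\sigma,d,\gamma)\log_3(2+\Pi K). \tag{3}
$$

Tracking constants in the moderate-contrast theory [GO, AS, AKM] gives a homogenization length exponential in a power of the ellipticity ratio. Armstrong and Kuusi [AK25] improved this to $\exp(C\log^2(2+\Pi))$ for fixed $K$, and asked for a polynomial bound; see also [AK26].

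Armstrong, Kuusi and Loher answered this question. Statement (3) is their main result [AKL, Theorem A]. They obtain the algebraic rate [AKL, Theorem B] from it by a second iteration. To my knowledge, theirs is the only previous proof of (3).

### 1.3. What is new

The contribution of this paper is the proof. The proof of (3) in [AKL, Sections 2–5] propagates weighted histories of fluctuations and means, together with a drift, and transports them between grids. It selects scales by a five-case alternative and counts the steps with a Lyapunov function. It then closes the duality gap using several estimates from [AK25].

Here all of this, and the second iteration, is replaced by one induction without cases. There are three new ingredients.

1. **An induction hypothesis that involves no grid.** We require $\mathbf A(V)\le(1+\xi)F$ on every convex set $V$, with one moment bound on $\xi$ in terms of the inradius of $V$. Nothing has to be transported when the geometry changes.

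2. **A damped update.** We replace $F$ by $F'=\frac12(F+\overline{\mathbf A}(U))$ for a suitable parallelepiped $U$. The annealed matrix may be far smaller than $F$, but always $F'\ge\frac12F$. So the normalization and the geometry change by bounded factors, and the hypothesis is restored after a bounded number of scales.

3. **A deterministic linear bound on the duality gap** (Proposition 5). Its constant is independent of the contrast. Taking expectations in it shows that every step contracts $\det F-1$.

Several ideas come from earlier work. Dual subadditive quantities come from [AS], and their doubled form from [AM]. Adapted parallelepipeds, Whitney partitions, renormalization of the ellipticity bound, the determinant as a measure of progress, and div–curl estimates in weak norms appear in [AK25]. The strategy of changing the geometry gradually, at a bounded cost per step, is from [AKL]. No lemma of these papers is used without proof.

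Apart from textbook linear algebra and Sobolev theory, we use only the Marcinkiewicz–Zygmund inequality [MZ]. For independent centered real random variables and $p\ge2$, it gives
$$
\Big\|\sum_iX_i\Big\|_p\le C_p\Big(\sum_i\|X_i\|_p^2\Big)^{1/2}. \tag{4}
$$
Throughout, $\|\cdot\|_p$ is the norm of $L^p(\mathbb P)$.

### 1.4. Conventions

Increasing $\gamma$ preserves (P3), so we assume $\gamma\in[\frac12,1)$. Fix
$$
\beta=\frac{1+\gamma}2,\qquad p=\frac{4d}{1-\gamma},\qquad\text{so that}\qquad\gamma+\frac dp<\beta<1 .
$$
Constants $C$ depend only on $d$ and $\gamma$, and may change from line to line.

Given an invertible $d\times d$ matrix $\mathbf q$, the *$\mathbf q$-cells of generation* $j\ge0$ are the sets $3^{-j}\mathbf q(z+\square_0)$ with $z\in\mathbb Z^d$. Any two cells are nested or disjoint. We write $\pi_jv$ for the function equal to $\langle v\rangle_Q$ on each cell $Q$ of generation $j$.

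## 2. Elementary facts about the matrices

Let $R=\begin{pmatrix}0&I\\I&0\end{pmatrix}$. The *dual* of a positive definite matrix $F$ is $F_*=RF^{-1}R$. Duality reverses the matrix order. Block inversion gives, for $Z=(f,g)\in\mathbb R^d\times\mathbb R^d$,
$$
|Z|_F^2=|f|_S^2+|g-Tf|_{S_*^{-1}}^2,\qquad
|Z|_{F_*}^2=|f|_{S_*}^2+|g+T^tf|_{S^{-1}}^2. \tag{5}
$$

Let $\mathcal M$ be the closed convex set of symmetric matrices $F$ satisfying $F\ge R$ and $F\ge-R$. Such a matrix is positive definite: it is nonnegative, and $P\cdot FP=0$ forces $(F\pm R)P=0$, hence $P=0$.

**Lemma 2.** *Let $F\in\mathcal M$ have parameters $(S,S_*,T)$. Put $\kappa=|F^{1/2}RF^{1/2}|$ and $h=\frac12(T-T^t)$.*

*(a) We have $F_*\le F\le\kappa^2F_*$ and $1\le\kappa\le\det F\le\kappa^{2d}$.*

*(b) There are $y\in\mathbb R^{2d}$ and $\tau\in\{\pm1\}$ with $|y|_{F_*}=1$ and $\tau Ry=\kappa F_*y$.*

*(c) We have $S_*\le S$ and $\Theta(F)\le\kappa^2$. Every $Z=(f,g)$ satisfies*
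$$
|f|_{S_*}\le|Z|_{F_*},\qquad|g-hf|_{S_*^{-1}}\le\kappa|Z|_{F_*}.
$$

*Proof.* Let $W=F^{1/2}RF^{1/2}$. The condition $F\ge\pm R$ says that $|W^{-1}|\le1$, so the eigenvalues of $W$ have moduli in $[1,\kappa]$. Since $F^{-1/2}F_*F^{-1/2}=W^{-2}$ and $|\det W|=\det F$, part (a) follows.

For (b), choose a unit vector $v$ with $Wv=\tau\kappa v$ and set $y=\kappa F^{-1/2}v$. Then $Ry=\tau F^{1/2}v$ and $F_*y=\kappa^{-1}F^{1/2}v$.

For (c), insert (5) into (a). Taking $f=0$ gives $S^{-1}\le S_*^{-1}\le\kappa^2S^{-1}$. Taking $g=-T^tf$ gives
$$
S+4(T-h)^tS_*^{-1}(T-h)\le\kappa^2S_*,
$$
so $\Theta(F)\le\kappa^2$. For general $Z$, the bound on $f$ is immediate from (5). Finally, $g-hf$ is the midpoint of $g-Tf$ and $g+T^tf$, and
$$
|g-Tf|_{S_*^{-1}}\le|Z|_F\le\kappa|Z|_{F_*},\qquad
|g+T^tf|_{S_*^{-1}}\le\kappa|g+T^tf|_{S^{-1}}\le\kappa|Z|_{F_*}.\qquad\blacksquare
$$

We measure the duality gap of $F\in\mathcal M$ by
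$$
\varepsilon(F)=1-\frac1{\det F}\in[0,1).
$$
By Lemma 2(a),
$$
F_*\ge(1-\varepsilon(F))^2F,\qquad\varepsilon(F)\le2d\,(1-\kappa^{-1}). \tag{6}
$$

The next lemma collects standard properties of the coarse-grained matrices. We write $\mathbf A_*(V)$ for the dual of $\mathbf A(V)$.

**Lemma 3.** *(a) The matrices $\mathbf A(x)$ and $\mathbf A(V)$ belong to $\mathcal M$.*

*(b) If finitely or countably many disjoint Lipschitz domains $Q\subseteq V$ cover $V$ up to a null set, then $\mathbf A(V)\le\sum_Q\frac{|Q|}{|V|}\mathbf A(Q)$.*

*(c) For every $y\in\mathbb R^{2d}$,*
$$
|y|_{\mathbf A_*(V)}^2=\min\big\{\langle Y\cdot\mathbf AY\rangle_V:\ Y\in\mathcal L(V),\ \langle Y\rangle_V=y\big\}.
$$

*Proof.* By (5), $\mathbf A(x)$ equals its own dual. Hence $\mathbf A$ and $\mathbf A^{-1}$ are both locally bounded, and the Cauchy–Schwarz inequality gives, pointwise,
$$
|X\cdot RY|\le|X|_{\mathbf A}|Y|_{\mathbf A}. \tag{7}
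$$
In particular $\mathbf A(x)\in\mathcal M$. Problem (1) has a unique minimizer $X_P$, which is linear in $P$.

The space $\mathcal L(V)$ contains $\mathcal L_0(V)$ and the constants, and $R\mathcal L(V)=\mathcal L_0(V)^\perp$. Therefore
$$
\langle X_P\cdot RY\rangle_V=P\cdot R\langle Y\rangle_V\qquad(Y\in\mathcal L(V)). \tag{8}
$$
Taking $Y$ constant gives $\langle X_P\rangle_V=P$. Taking $Y=X_P$ and using (7) gives $|P\cdot RP|\le P\cdot\mathbf A(V)P$. This proves (a).

For (b), glue together the minimizers on the sets $Q$. The resulting field has energy at most that of the constant field $P$, so it lies in $L^2$. It belongs to $P+\mathcal L_0(V)$, because $\mathcal L_0(V)$ is closed and contains the zero extensions of elements of $\mathcal L_0(Q)$. Use it as a competitor in (1).

For (c), (7) and (8) give
$$
P\cdot R\langle Y\rangle_V\le|P|_{\mathbf A(V)}\langle Y\cdot\mathbf AY\rangle_V^{1/2}.
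$$
Optimizing in $P$ yields $|\langle Y\rangle_V|^2_{\mathbf A_*(V)}\le\langle Y\cdot\mathbf AY\rangle_V$.

For equality, take $Y_P=R\mathbf AX_P$. The Euler–Lagrange equation for (1) says that $Y_P\in\mathcal L(V)$. By polarization and (8),
$$
P'\cdot\mathbf A(V)P=\langle X_{P'}\cdot RY_P\rangle_V=P'\cdot R\langle Y_P\rangle_V\qquad(P'\in\mathbb R^{2d}).
$$
So $\langle Y_P\rangle_V=R\mathbf A(V)P$, which equals $y$ for a suitable $P$. Since $\mathbf AR\mathbf A=R$, the energy of $Y_P$ is $P\cdot\mathbf A(V)P=|y|^2_{\mathbf A_*(V)}$. $\blacksquare$

## 3. A deterministic bound on the duality gap

Fix $\varphi\in C_c^\infty(\square_0)$ with $\varphi\ge0$ and $\int\varphi=1$. Part (b) of the next lemma is a quantitative form of the Murat–Tartar div–curl lemma [Mu]. In this lemma $\mathbf q=I$, and all norms and integrals are over $\square_0$.

**Lemma 4.** *(a) If $\mu\in L^1$ and $\|\pi_j\mu\|_{L^1}\le3^{\beta j}$ for all $j\ge0$, then $|\int\varphi\mu|\le C$.*

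*(b) If $(f,g)\in\mathcal L(\square_0)$ and $\|\pi_jf\|_{L^2},\|\pi_jg\|_{L^2}\le3^{\beta j/2}$ for all $j\ge0$, then $|\int\varphi\,f\cdot g|\le C$.*

*Proof.* Set $\pi_{-1}=0$. Expanding $\psi=\sum_{j\ge0}\pi_j(\psi-\pi_{j-1}\psi)$ gives
$$
\int\psi\cdot v=\sum_{j\ge0}\int(\psi-\pi_{j-1}\psi)\cdot\pi_jv. \tag{9}
$$
This holds if $\psi,v\in L^2$, and also if $\psi$ is Lipschitz and $v\in L^1$. Part (a) follows, since $\|\varphi-\pi_{j-1}\varphi\|_{L^\infty}\le C3^{-j}$ and $\beta<1$.

For (b), write $f=\nabla u$ with $\int u=0$. We use the multiscale Poincaré inequality [AKM],
$$
\|u-\pi_ju\|_{L^2}\le C\sum_{i\ge j}3^{-i}\|\pi_i\nabla u\|_{L^2}\qquad(j\ge0), \tag{10}
$$
whose proof we recall. Solve $-\Delta w=u$ with Neumann boundary conditions. Expansion in cosines gives $\|\nabla w\|_{H^1}\le C\|u\|_{L^2}$. By (9) and the Poincaré inequality on cells,
$$
\|u\|_{L^2}^2=\int\nabla w\cdot\nabla u\le C\|u\|_{L^2}\sum_{i\ge0}3^{-i}\|\pi_i\nabla u\|_{L^2}.
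$$
This is (10) for $j=0$. For general $j$, rescale this estimate to each cell of generation $j$ and sum over the cells by Minkowski's inequality in $\ell^2$.

By (10) and the hypothesis, $\|u-\pi_ju\|_{L^2}\le C3^{-(1-\beta/2)j}$, and in particular $\|u\|_{L^2}\le C$. Put $\psi=u\nabla\varphi$. Since $\pi_j$ is an orthogonal projection,
$$
\|\psi-\pi_j\psi\|_{L^2}\le\|u\nabla\varphi-(\pi_ju)(\pi_j\nabla\varphi)\|_{L^2}\le C3^{-(1-\beta/2)j}\qquad(j\ge-1).
$$
As $g$ is divergence-free and $\varphi u\in H^1_0$, we have $\int\varphi f\cdot g=-\int\psi\cdot g$. By (9), the absolute value of this integral is at most $C\sum_j3^{-(1-\beta)j}\le C$. $\blacksquare$

The next proposition is the analytic core of the proof. It says that an upper bound $F$ which is nearly attained on an adapted parallelepiped must be nearly self-dual.

**Proposition 5.** *Let $F\in\mathcal M$. Let $\mathbf q$ satisfy, for some $\lambda>0$,*
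$$
\lambda|x|\le|\mathbf qx|_{F_{22}}\le4\lambda|x|\qquad(x\in\mathbb R^d), \tag{11}
$$
*and put $U=\mathbf q\square_0$. Suppose that $\delta\ge0$ satisfies*
$$
\mathbf A(U)\ge(1-\delta)F\qquad\text{and}\qquad\mathbf A(Q)\le(1+\delta3^{\beta j})F
$$
*for every $\mathbf q$-cell $Q\subseteq U$ of every generation $j\ge0$. Then $\varepsilon(F)\le C_1\delta$, where $C_1=C_1(d,\gamma)\ge1$.*

*Proof.* The hypotheses persist when $\delta$ increases, and $\varepsilon(F)\le1$. So we may assume $0<\delta\le\delta_*$ for a small constant $\delta_*(d,\gamma)\le\frac12$. Put $\delta_j=\delta3^{\beta j}$, and take $\kappa,h,y,\tau$ from Lemma 2.

Taking duals in the hypotheses gives
$$
\mathbf A_*(U)\le(1+2\delta)F_*,\qquad F_*\le(1+\delta_j)\mathbf A_*(Q).
$$
By Lemma 3(c), there is $Y\in\mathcal L(U)$ with $\langle Y\rangle_U=y$ whose energy density $e=Y\cdot\mathbf AY$ satisfies $\langle e\rangle_U\le1+2\delta\le2$. Define
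$$
Z=Y-y,\qquad w=1+2\,y\cdot F_*Z,\qquad\mu=e-w.
$$
Then $\langle w\rangle_U=1$ and $\langle\mu\rangle_U\le2\delta$.

*Step 1: a pointwise inequality.* Since $\mathbf A(x)\ge\tau R$ and $\tau Ry=\kappa F_*y$,
$$
w+\mu=e\ge\tau\,Y\cdot RY=\kappa w+\tau\,Z\cdot RZ.
$$
Equivalently,
$$
(\kappa-1)\,w\le\mu-\tau\,Z\cdot RZ. \tag{12}
$$
We will test this against $\phi=\varphi(\mathbf q^{-1}\,\cdot)$, which is nonnegative and has $\langle\phi\rangle_U=1$.

*Step 2: cell averages.* On a cell $Q\subseteq U$ of generation $j$, Lemma 3(c) gives
$$
\langle w\rangle_Q+|\langle Z\rangle_Q|_{F_*}^2=|\langle Y\rangle_Q|_{F_*}^2\le(1+\delta_j)\langle e\rangle_Q .
$$
That is,
$$
|\pi_jZ|_{F_*}^2\le\pi_j\mu+\delta_j\pi_je .
$$
The right side is therefore nonnegative, and its mean is at most $2\delta+2\delta_j\le4\delta_j$. It follows that
$$
\langle|\pi_jZ|_{F_*}^2\rangle_U\le4\delta_j,\qquad
\langle|\pi_j\mu|\rangle_U\le6\delta_j,\qquad
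\langle|\pi_j(w-1)|\rangle_U\le4\delta_j^{1/2}. \tag{13}
$$
After a change of variables, Lemma 4(a) gives
$$
|\langle\phi\mu\rangle_U|\le C\delta,\qquad\langle\phi w\rangle_U\ge1-C\delta^{1/2}\ge\tfrac12, \tag{14}
$$
provided $\delta_*$ is small enough.

*Step 3: the quadratic term.* Write $Z=(f,g)\in\mathcal L(U)$, and define on $\square_0$
$$
\tilde f(x)=\mathbf q^tf(\mathbf qx),\qquad\tilde g(x)=\mathbf q^{-1}(g-hf)(\mathbf qx).
$$
A constant skew matrix times a gradient is divergence-free, so $(\tilde f,\tilde g)\in\mathcal L(\square_0)$. Since $f\cdot hf=0$, we also have $(Z\cdot RZ)(\mathbf qx)=2\tilde f(x)\cdot\tilde g(x)$.

By (11), $|\mathbf q^tv|\le4\lambda|v|_{S_*}$ and $|\mathbf q^{-1}v|\le\lambda^{-1}|v|_{S_*^{-1}}$ for all $v\in\mathbb R^d$. Lemma 2(c) and (13) then give, with $\pi_j$ now averaging over the standard cells of $\square_0$,
$$
\|\pi_j\tilde f\|_{L^2}\le8\lambda\,\delta^{1/2}3^{\beta j/2},\qquad
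\|\pi_j\tilde g\|_{L^2}\le2\kappa\lambda^{-1}\delta^{1/2}3^{\beta j/2}.
$$
By Lemma 4(b), $|\langle\phi\,Z\cdot RZ\rangle_U|\le C\kappa\delta$.

Testing (12) against $\phi$ and using (14), we obtain $\frac12(\kappa-1)\le C\delta+C\kappa\delta$. Hence $1-\kappa^{-1}\le C\delta$, and (6) finishes the proof. $\blacksquare$

## 4. Averaging on convex sets

From now on, convex sets are nonempty, bounded and open. For a positive definite $F$, let $\operatorname{diam}_FV$ and $\operatorname{in}_FV$ be the diameter and the inradius of $V$ in the norm $|\cdot|_{F_{22}}$ on $\mathbb R^d$. For a symmetric matrix $M$, put $[M]_F=|F^{-1/2}MF^{-1/2}|$.

The following lemma is the only place where (P2) is used.

**Lemma 6.** *Let $F>0$, and let $\mathbf q$ be an integer matrix with $|\mathbf qx|\ge|x|$ for all $x$. Put $U=\mathbf q\square_0$ and $G=\overline{\mathbf A}(U)$. Suppose that every $\mathbf q$-cell $Q$ of every generation $j\ge0$ satisfies*
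$$
\big\|[\mathbf A(Q)-G]_F\big\|_p\le\eta\,3^{\gamma j}.
$$
*Then for each convex $V$ there is a random variable $\zeta\ge0$ with*
$$
\mathbf A(V)\le G+\zeta F,\qquad\|\zeta\|_p\le C\eta\Big(\frac{\operatorname{diam}_FU}{\operatorname{in}_FV}\Big)^\gamma .
$$

*Proof.* Put $t=\operatorname{in}_FV$ and $s=t^{-1}\operatorname{diam}_FU$. Let $x_0$ be the center of an open ball of radius $t$, in the norm $|\cdot|_{F_{22}}$, contained in $V$. Among the maximal cells contained in $V$, let $\mathcal W_j$ be the set of those of generation $j$.

For $0<\theta<1$, convexity shows that $V$ contains the ball of radius $\theta t$ around each point of $V_\theta=(1-\theta)V+\theta x_0$. If $\theta=3^{-j}s<1$, every cell of generation $j$ that meets $V_\theta$ is therefore contained in $V$. So $\mathcal W_0,\dots,\mathcal W_j$ cover all of $V$ except a fraction at most $1-(1-\theta)^d\le d\,3^{-j}s$. The last bound is trivial if $3^{-j}s\ge1$.

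Hence the maximal cells partition $V$ up to a null set, and
$$
\sum_{Q\in\mathcal W_j}\frac{|Q|}{|V|}\le\min\{1,d\,3^{1-j}s\}\qquad(j\ge1).
$$
By Lemma 3(b), $\mathbf A(V)\le G+\zeta F$ with
$$
\zeta=\sum_{j\ge0}\zeta_j,\qquad\zeta_j=\Big[\sum_{Q\in\mathcal W_j}\frac{|Q|}{|V|}\big(\mathbf A(Q)-G\big)\Big]_F .
$$

For $j\ge1$ we use the triangle inequality. Splitting the sum at $3^j=s$ and using $0<\gamma<1$, we get
$$
\sum_{j\ge1}\|\zeta_j\|_p\le\eta\sum_{j\ge1}3^{\gamma j}\min\{1,d\,3^{1-j}s\}\le C\eta s^\gamma .
$$

For $j=0$ we may assume $\mathcal W_0\neq\emptyset$, so that $|U|/|V|\le\min\{1,s^d\}$. The cells $\mathbf q(z+\square_0)$ are integer translates of $U$, so the summands are centered by (P1). Color these cells by the class of $z$ modulo $d+1$. Distinct cells of one color are at Euclidean distance at least $d$. By (P2), applied to one cell and the union of the others, their matrices are mutually independent.

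There are at most $|V|/|U|$ summands. Applying (4) to each color and each entry of the $F$-normalized matrices gives
$$
\|\zeta_0\|_p\le C\eta\Big(\frac{|U|}{|V|}\Big)^{1/2}\le C\eta\min\{1,s^{d/2}\}\le C\eta s^\gamma.\qquad\blacksquare
$$

## 5. The induction step

Let $\xi_F(V)$ be the least $\xi\ge0$ such that $\mathbf A(V)\le(1+\xi)F$.

**Definition.** A deterministic pair $(F,r)\in\mathcal M\times(0,\infty)$ is *admissible* if $F_{22}\le r^2I$ and
$$
\|\xi_F(V)\|_p\le\varepsilon(F)\Big(\frac r{\operatorname{in}_FV}\Big)^\gamma\qquad\text{for every convex }V. \tag{15}
$$
The condition $F_{22}\le r^2I$ serves only to allow rounding to the integer lattice.

**Proposition 7.** *There are $c\in(0,\frac12)$ and $L\ge2$, depending only on $d$ and $\gamma$, with the following property. If $(F,r)$ is admissible, then there is an admissible pair $(F',Lr)$ with*
$$
F'\ge\tfrac12F,\qquad\det F'-1\le(1-c)(\det F-1).
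$$

*Proof.* Write $\varepsilon=\varepsilon(F)$. Let $N\ge\max\{d,4\}$ be a constant, to be fixed in Step 2.

*Step 1: definition of $F'$.* Let $\mathbf q$ be obtained by rounding each entry of $NrF_{22}^{-1/2}$ to a nearest integer. The rounding error has operator norm at most $d/2$. Since $F_{22}\le r^2I$, we have $|F_{22}^{1/2}\mathbf q-NrI|\le rd/2$, and so
$$
\tfrac12Nr|x|\le|\mathbf qx|_{F_{22}}\le2Nr|x|,\qquad|\mathbf qx|\ge r^{-1}|\mathbf qx|_{F_{22}}\ge|x| .
$$
Thus $\mathbf q$ meets the requirements of Proposition 5 and Lemma 6. Set
$$
U=\mathbf q\square_0,\qquad G=\overline{\mathbf A}(U),\qquad F'=\tfrac12(F+G).
$$

We have $\operatorname{diam}_FU\le2\sqrt d\,Nr$. A cell $Q$ of generation $j$ has $\operatorname{in}_FQ\ge3^{-j}Nr/4$, so (15) gives
$$
\|\xi_F(Q)\|_p\le(4/N)^\gamma\,\varepsilon\,3^{\gamma j}\le\varepsilon\,3^{\gamma j}. \tag{16}
$$
In particular $G\le2F$. Both $G$ and $F'$ belong to $\mathcal M$, by convexity. Since $\log\det$ is concave and $\det G\ge1$, we have $\det F'\ge(\det F)^{1/2}$. Therefore
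$$
\tfrac12F\le F'\le2F,\qquad\varepsilon(F')\ge1-\sqrt{1-\varepsilon}\ge\tfrac12\varepsilon. \tag{17}
$$

*Step 2: the determinant contracts.* Define
$$
\delta_+=\sup_{j\ge0}\,3^{-\beta j}\max_Q\xi_F(Q),
$$
where the maximum is over the $3^{dj}$ cells $Q\subseteq U$ of generation $j$. Bound the supremum by a sum and the maximum by an $\ell^p$ norm. Then (16) gives
$$
\mathbb E[\delta_+]\le(4/N)^\gamma\varepsilon\sum_{j\ge0}3^{(\gamma+d/p-\beta)j}\le CN^{-\gamma}\varepsilon .
$$

The matrix $D=(1+\delta_+)I-F^{-1/2}\mathbf A(U)F^{-1/2}$ is nonnegative. Hence $D\le(\operatorname{tr}D)I$, which implies $\mathbf A(U)\ge(1-\operatorname{tr}D)F$. So Proposition 5 applies almost surely with $\delta=\delta_++\operatorname{tr}D$. Taking expectations,
$$
\varepsilon\le C_1\mathbb E[\delta]\le CN^{-\gamma}\varepsilon+C_1\operatorname{tr}(I-F^{-1}G).
$$

Fix $N=N(d,\gamma)$ so that $CN^{-\gamma}\le\frac12$, and put $c=1/(8C_1)$. Then $\operatorname{tr}(I-F^{-1}G)\ge4c\varepsilon$. Applying $x\le\exp(x-1)$ to the positive eigenvalues of $F^{-1}F'$, we obtain
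$$
\frac{\det F'}{\det F}\le\exp\big(\operatorname{tr}(F^{-1}F'-I)\big)\le\exp(-2c\varepsilon)\le1-c\varepsilon .
$$
Since $\varepsilon\det F=\det F-1$, this is the claimed contraction.

*Step 3: the new pair is admissible.* Let $Q$ be any cell of generation $j$, and write $\xi=\xi_F(Q)$. Duality turns the upper bound $\mathbf A(Q)\le(1+\xi)F$ into a lower bound. Indeed, by Lemmas 2(a) and 3(a), and by (6),
$$
\mathbf A(Q)\ge\mathbf A_*(Q)\ge\frac{F_*}{1+\xi}\ge\frac{(1-\varepsilon)^2}{1+\xi}F\ge(1-2\varepsilon-\xi)F .
$$
Thus $[\mathbf A(Q)-F]_F\le2\varepsilon+\xi$, which has $L^p$ norm at most $3\varepsilon3^{\gamma j}$ by (16). Taking $Q=U$ gives $[G-F]_F\le3\varepsilon$.

Lemma 6 therefore applies with $\eta=6\varepsilon$. As $N$ is now fixed, for each convex $V$ we get
$$
\mathbf A(V)\le G+\zeta F,\qquad\|\zeta\|_p\le C\varepsilon\Big(\frac r{\operatorname{in}_FV}\Big)^\gamma .
$$
Average this inequality with $\mathbf A(V)\le F+\xi_F(V)F$ and use $F\le2F'$. The result is
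$$
\mathbf A(V)\le\big(1+\xi_F(V)+\zeta\big)F'.
$$

By (17), $\varepsilon\le2\varepsilon(F')$ and $\operatorname{in}_{F'}V\le\sqrt2\operatorname{in}_FV$. Consequently
$$
\|\xi_{F'}(V)\|_p\le C\varepsilon\Big(\frac r{\operatorname{in}_FV}\Big)^\gamma\le\varepsilon(F')\Big(\frac{Lr}{\operatorname{in}_{F'}V}\Big)^\gamma
$$
for a suitable $L=L(d,\gamma)\ge2$. Finally, $F'_{22}\le2r^2I\le(Lr)^2I$. $\blacksquare$

## 6. Proof of Theorem 1

*Step 1: consequences of (P3).* Put $K_1=\max\{K,2\}$. Since $\Psi$ is increasing, the growth condition holds with $K_1$ in place of $K$. Iterating it gives $\Psi(K_1^n)\ge K_1^{n(n-1)/2}$. Hence
$$
\mathbb E[\mathcal S^p]\le1+\sum_{n\ge0}K_1^{p(n+1)-n(n-1)/2}\le K_1^C .
$$
In particular, $\mathcal S$ is finite almost surely, and $M_0=3\|1+\mathcal S\|_p$ lies in $[3,K_1^C]$.

Taking $k=m$ large in (P3) gives $\mathbf E_0\ge\mathbf A(\square_m)$, so $\mathbf E_0\in\mathcal M$. By Lemma 2(c), $\mathbf s_{*,0}\le\mathbf s_0$. The definition of $\Pi$ then yields
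$$
1\le|\mathbf s_{*,0}|\,|\mathbf s_{*,0}^{-1}|\le|\mathbf s_0|\,|\mathbf s_{*,0}^{-1}|\le\Pi,\qquad
1\le\det\mathbf E_0=\frac{\det\mathbf s_0}{\det\mathbf s_{*,0}}\le\Pi^d .
$$
Set $F_0=M_0\mathbf E_0\in\mathcal M$ and $b=|(F_0)_{22}|^{1/2}$. We have shown that
$$
\varepsilon(F_0)\ge\tfrac12,\qquad\det F_0\le(2+\Pi K)^C,\qquad\Pi^{-1}b^2I\le(F_0)_{22}\le b^2I. \tag{18}
$$

*Step 2: the first admissible pair.* Take $\mathbf q=I$. Apply (P3) with the least $m\ge0$ such that $3^m\ge\mathcal S$. Every cell $Q\subseteq\square_0$ of generation $j$ then satisfies
$$
\mathbf A(Q)\le3(1+\mathcal S)\,3^{\gamma j}\mathbf E_0.
$$
Every cell is an integer translate of a cell in $\square_0$. So by (P1), $\|[\mathbf A(Q)]_{F_0}\|_p\le3^{\gamma j}$ for all cells of generation $j$.

In particular $\overline{\mathbf A}(\square_0)\le F_0$, and Lemma 6 applies with $\eta=2$. Since $\operatorname{diam}_{F_0}\square_0\le\sqrt d\,b$, it gives
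$$
\|\xi_{F_0}(V)\|_p\le C\Big(\frac b{\operatorname{in}_{F_0}V}\Big)^\gamma\qquad\text{for every convex }V.
$$
By (18), $(F_0,r_0)$ is admissible with $r_0=Cb$.

*Step 3: iteration.* Proposition 7 produces admissible pairs $(F_n,L^nr_0)$ with
$$
F_n\ge2^{-n}F_0,\qquad\det F_n\le1+(1-c)^n(2+\Pi K)^C .
$$
By (18), $\operatorname{in}_{F_n}\square_m\ge\frac12\,3^m2^{-n/2}\Pi^{-1/2}b$. Applying (15) to $V=\square_m$ and taking expectations gives
$$
\overline{\mathbf A}(\square_m)\le\Big(1+C\Pi\big((2L)^n3^{-m}\big)^\gamma\Big)F_n .
$$

Given $m\ge0$, let $n\ge0$ be the largest integer with $(2L)^n\le3^{m/2}$. Then $(1-c)^n\le2\cdot3^{-\alpha m}$ for some $\alpha=\alpha(d,\gamma)\in(0,\gamma/2]$. Taking determinants, we get
$$
\det\overline{\mathbf A}(\square_m)\le\big(1+(2+\Pi K)^C3^{-\alpha m}\big)^{2d+1}.
$$
By convexity, $(1+Bt)^k\le1+(1+B)^kt$ for $B\ge0$, $k\ge1$ and $t\in[0,1]$. Using this with $t=3^{-\alpha m}$ and $k=4d+2$ proves the second inequality in (2), with a larger $C$. The first inequality follows from Lemma 2(a) and (c), because $\overline{\mathbf A}(\square_m)\in\mathcal M$.

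Since $\log_3(2+\Pi K)\ge1$, statement (3) follows with $C(\sigma,d,\gamma)=\alpha^{-1}\big(C+\log_3\sigma^{-1}\big)$. $\blacksquare$

We also recover all of [AKL, Theorem B].

**Corollary 8.** *With $C,\alpha$ as in (2), let $m_0=\lceil\alpha^{-1}C\log_3(2+\Pi K)\rceil$. There is a positive definite matrix $\overline{\mathbf A}$, whose parameters satisfy $S=S_*$ and $T=-T^t$, such that for all $j\ge0$,*
$$
\Theta_{m_0+j}-1\le3^{-\alpha j},\qquad0\le\overline{\mathbf A}(\square_{m_0+j})-\overline{\mathbf A}\le3^{-\alpha j}\,\overline{\mathbf A}.
$$

*Proof.* By Lemma 3(b) and (P1), $\overline{\mathbf A}(\square_m)$ decreases, for $m\ge0$, to a limit $\overline{\mathbf A}\in\mathcal M$. By (2), $\det\overline{\mathbf A}=1$. Lemma 2(a) then shows that $\overline{\mathbf A}$ equals its dual, and (5) gives $S=S_*$ and $T=-T^t$.

The eigenvalues of $\overline{\mathbf A}^{-1/2}\overline{\mathbf A}(\square_m)\overline{\mathbf A}^{-1/2}$ are at least $1$. Each is therefore at most their product, which is $\det\overline{\mathbf A}(\square_m)$. Both estimates now follow from (2). $\blacksquare$

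The quenched estimates [AKL, Theorems C and D] are deduced there from Theorem B and the results of [AK25]. We do not revisit that deduction.

## Appendix. The two definitions of $\mathbf A(V)$ agree

The coarse-grained matrix is often introduced through
$$
J(V,e,e')=\max_v\big\langle-\tfrac12\nabla v\cdot\mathbf s\nabla v-e\cdot\mathbf a\nabla v+e'\cdot\nabla v\big\rangle_V,
$$
where $v\in H^1(V)$ ranges over the $\mathbf a$-harmonic functions. The matrix is then defined by the identity
$$
J(V,e,e')=\tfrac12P\cdot\mathbf A(V)P-e\cdot e',\qquad P=(-e,e').
$$
We check that the matrix in (1) satisfies this identity, using the notation from the proof of Lemma 3.

Pointwise, $R\mathbf A$ is an involution whose fixed vectors are exactly those of the form $(f,\mathbf af)$. The field $X_P+Y_P\in\mathcal L(V)$ is fixed by it. So this field equals $W_u:=(\nabla u,\mathbf a\nabla u)$ for some $\mathbf a$-harmonic $u$.

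For any $\mathbf a$-harmonic $v$ we have $\mathbf AW_v=RW_v$, hence $Y_P\cdot RW_v=X_P\cdot RW_v$. By (8),
$$
\langle\nabla u\cdot\mathbf s\nabla v\rangle_V=\tfrac12\langle W_u\cdot RW_v\rangle_V=P\cdot R\langle W_v\rangle_V=\langle-e\cdot\mathbf a\nabla v+e'\cdot\nabla v\rangle_V .
$$
Thus $u$ is the maximizer, and
$$
J(V,e,e')=\tfrac12P\cdot R\langle W_u\rangle_V=\tfrac12P\cdot R\big(P+R\mathbf A(V)P\big)=\tfrac12P\cdot\mathbf A(V)P-e\cdot e' .
$$
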